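\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathsf{M}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that Turaev's cobracket of a power\\ counts self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chas and Krongold proved that, on an oriented surface with boundary, a free homotopy class is a power of a simple class exactly when the Turaev cobracket of its cube vanishes. They also proved that for $p\ge4$ the cobracket of the $p$-th power of a nonpower class has $2p^2$ terms for each self-intersection. We give a short geometric proof of both statements. Two canceling terms would produce an immersed compact annulus of area less than $2\pi$ whose image is an entire complete hyperbolic surface, and this is impossible. The proof works for every $p\ge2$, and for closed surfaces as well.
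\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification:} Primary 57K20, Secondary 17B62.}
\footnotetext{\emph{Key words and phrases:} Turaev cobracket, closed geodesics, self-intersection number.}}

\section{Introduction}

Turaev's cobracket $\Delta$ \cite{T} assigns to a closed curve on an oriented surface a signed sum of the ways of cutting it in two at a double point. It depends only on the free homotopy class, and it vanishes on powers of simple curves. Turaev asked whether it vanishes on any other class. It does not in genus zero \cite{LD}, but Chas \cite{C} found examples in positive genus. Chas and Krongold \cite{CK} then showed that, on surfaces with boundary, the lost information is recovered by applying $\Delta$ to a power of the class.

The purpose of this note is to give a short proof of their theorem, in a stronger form. Write $\sss(\VV)$ for the self-intersection number of a class $\VV$, and $\m$ for the number of terms counted with multiplicity.

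\begin{main}
Let $\Sigma$ be an oriented surface, with or without boundary, let $\VV$ be a free homotopy class of closed curves on $\Sigma$, and let $p\ge2$. Then $\Delta(\VV^p)=0$ precisely when $\VV$ is represented by a power of a simple curve. For nonpower $\VV$,
\[
\m\big(\Delta(\VV^p)\big)=2p^2\,\sss(\VV).
\]
\end{main}

For surfaces with boundary, \cite{CK} proves the first assertion for $p\ge3$ and the second for $p\ge4$. The first assertion for $p=2$ is the statement called Turaev(2) there, which was tested by computer. We know of no earlier proof of it, nor of the theorem for closed surfaces.

The tool is a single observation about a closed geodesic $\gamma$. Each term of $\Delta([\gamma]^p)$ is a pair of loops that follow $\gamma$ and have one corner each, and its sign records which way the corners turn. Since $p\ge2$, one of the two loops runs along all of $\gamma$. If the term cancels, this loop is homotopic to another such loop turning the other way, and the two bound an immersed annulus. The annulus covers the left side of $\gamma$ along one boundary component and the right side along the other. It therefore covers the whole surface, which is too large for that.

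This observation replaces the linked pairs and the case analysis of words in \cite{CK}. We also need neither the combinatorial model of the cobracket from \cite{C} nor the criterion of Hass and Scott \cite{HS} for minimal position, on both of which \cite{CK} relies. We use only the homotopy invariance of $\Delta$ and elementary hyperbolic geometry.

Several ingredients come from earlier work. Le Donne \cite{LD} ruled out cancellation in genus zero by showing that all subloops in a suitable class have the same sign. The plan of listing the terms for a power and examining the longer factor is that of \cite{CK}, and Proposition~\ref{formula} is the geometric form of a formula given there. Cahn \cite{Ca} computed self-intersection numbers with a refinement of $\Delta$, using the same representative of a power as we do. For the Goldman bracket, Chas and Gadgil \cite{CG} and Chas and Kabiraj \cite{CKa1} studied cancellation with hyperbolic geometry; the latter compare two piecewise geodesics along a common axis, as we shall. The closest work is the recent paper \cite{CKa2} of Chas and Kabiraj. They describe $\Delta$ by geodesic loops with one corner, which they call teardrops, and prove the length formula \eqref{length} below from the same quadrilateral. They deduce that canceling terms have equal angles and lengths. What is added here is the covering argument in Proposition~\ref{key}, which excludes cancellation for powers.

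Section~\ref{loops} lists the terms of the cobracket of a power and describes their geometry. Section~\ref{nothomotopic} shows that they do not cancel, and Section~\ref{question} deduces the Main Theorem. The definition of $\Delta$ is recalled in Appendix~\ref{definition}, and Appendix~\ref{example} contains an example.

\section{The Turaev cobracket in terms of loops of a curve}\label{loops}

\subsection{Definitions and preliminary results}\label{prelim}

Surfaces are connected and oriented, and curves are oriented. Let $\V$ be the real vector space with basis the nontrivial free homotopy classes on $\Sigma$. The class of a closed curve $\alpha$ is written $[\alpha]$, and the trivial class counts as $0$ in $\V$. A class is \emph{nonpower} if it is not of the form $\WW^k$ with $k\ge2$. As in \cite{CK}, the \emph{Manhattan norm} $\m(x)$ of $x\in\V\otimes\V$ is the sum of the absolute values of its coordinates in the basis of tensor products of classes.

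Let $\gamma\colon\R/\ell\Z\to\Sigma$ be an immersion, which we also regard as a periodic map on $\R$. A \emph{crossing} is an unordered pair of distinct points $s,t\in\R/\ell\Z$ with $\gamma(s)=\gamma(t)$. The curve is \emph{transverse} if $\gamma'(s)$ and $\gamma'(t)$ are linearly independent at every crossing. It then has a finite number $c(\gamma)$ of crossings. A transverse curve with no triple points is \emph{generic}. The \emph{self-intersection number} $\sss(\VV)$ is the least value of $c$ on generic representatives of $\VV$.

A $C^1$-small perturbation makes a transverse curve generic. By transversality, it moves each crossing slightly and neither creates nor destroys any. Hence $\sss([\gamma])\le c(\gamma)$ for every transverse $\gamma$.

\begin{defi}
A \emph{loop} of a transverse curve $\gamma$ is a restriction $\gamma_{s,t}=\gamma|_{[s,t]}$, where $s<t$ are real numbers with $\gamma(s)=\gamma(t)$ and $t-s\notin\ell\Z$. It is \emph{long} if $t-s>\ell$. Its \emph{sign} $\eps(s,t)$ is $1$ if $(\gamma'(s),\gamma'(t))$ is a positive basis, and $-1$ otherwise.
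\end{defi}

As a closed curve, $\gamma_{s,t}$ has one corner, where its direction changes from $\gamma'(t)$ to $\gamma'(s)$. So positive loops turn right at the corner and negative loops turn left.

\subsection{The cobracket of a power}

\begin{prop}\label{formula}
If $\gamma$ is transverse and $p\ge1$, then
\begin{equation}\label{sum}
\Delta([\gamma]^p)=p\sum\eps(s,t)\,[\gamma_{s,t}]\otimes[\gamma_{t,s+p\ell}],
\end{equation}
summed over the loops $\gamma_{s,t}$ with $0\le s<\ell$ and $t<s+p\ell$. There are $2p\,c(\gamma)$ summands.
\end{prop}

\begin{proof}
A small perturbation does not change the signs or classes of the loops, so we may assume that $\gamma$ is generic. Represent $[\gamma]^p$ by $p$ parallel copies of $\gamma$, reconnected inside a small disc away from the double points. There the $k$-th copy is joined to the $(k+1)$-st for $k<p$, and the last is joined to the first by an arc crossing the other $p-1$ joining arcs, all in the same direction. These $p-1$ double points contribute
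\[
\pm\sum_{k=1}^{p-1}\big([\gamma]^k\otimes[\gamma]^{p-k}-[\gamma]^{p-k}\otimes[\gamma]^k\big)=0.
\]
The others lie near the double points of $\gamma$, one for each choice of a lap on each of the two branches. By \eqref{Turaev}, they contribute $\eps(s,t)[\gamma_{s,t}]\otimes[\gamma_{t,s+p\ell}]$ for each loop $\gamma_{s,t}$ with $0\le s<p\ell$ and $t<s+p\ell$. Adding $\ell$ to both $s$ and $t$ leaves this term unchanged, which gives \eqref{sum}. In \eqref{sum}, each crossing gives two values of $s$, and $p$ values of $t$ for each.
\end{proof}

Applying this to a generic representative with the fewest crossings gives an upper bound.

\begin{cor}\label{upper}
For every class $\VV$ and every $p\ge1$, we have $\m(\Delta(\VV^p))\le2p^2\sss(\VV)$. In particular, $\Delta$ vanishes on powers of simple curves.\qed
\end{cor}

\subsection{Loops of a geodesic}

From here to the end of Section~\ref{nothomotopic}, $S$ is a complete hyperbolic surface with no boundary and no cusps. Thus every nontrivial deck transformation of $\HH^2\to S$ is hyperbolic, and each essential closed curve $\alpha$ is freely homotopic to a unique closed geodesic $\alpha^\sharp$, which is the shortest curve in its class. Write $|\alpha|$ for the length of $\alpha$. If $g$ is a deck transformation in the class of $\alpha$, the \emph{annular cover} of $\alpha$ is $\HH^2/\langle g\rangle\to S$. Its \emph{core} is the image of the axis of $g$, a lift of $\alpha^\sharp$. This cover and its oriented core depend only on $[\alpha]$.

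Fix a unit speed closed geodesic $\gamma$ of length $\ell$ in a nonpower class. It is transverse. Indeed, if $\gamma'(s)=\gamma'(t)$, then $t-s$ is a period of $\gamma$, so $t-s\in\ell\Z$. If $\gamma'(s)=-\gamma'(t)$, then $\gamma(s+u)=\gamma(t-u)$ for all $u$, and $\gamma'$ would vanish at $(s+t)/2$.

The \emph{angle} of a loop $\gamma_{s,t}$ is the angle $\theta\in(0,\pi)$ between $\gamma'(s)$ and $-\gamma'(t)$.

\begin{lem}[cf.\ {\cite[Section 2]{CKa2}}]\label{collar}
Let $\alpha$ be a loop of $\gamma$ with angle $\theta$. Then $\alpha$ is essential, and
\begin{equation}\label{length}
\cosh\frac{|\alpha^\sharp|}{2}=\sin\frac{\theta}{2}\,\cosh\frac{|\alpha|}{2}.
\end{equation}
In the annular cover of $\alpha$, the core and a closed lift of $\alpha$ bound a compact annulus $A_\alpha$ of area less than $\pi$. If $\alpha$ turns left, then $A_\alpha$ lies to the left of the lift of $\alpha$ and to the right of the core. If $\alpha$ turns right, the sides are reversed.
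\end{lem}

\begin{proof}
Lift $\alpha$ to a geodesic segment from $z$ to $gz$, where $g$ is a deck transformation. The endpoints are distinct, so $g\ne1$. Since $\alpha$ has a corner, $z$ is not on the axis of $g$. Let $w$ be the foot of the perpendicular from $z$ to the axis. The points $z$ and $gz$ are on the same side of the axis and at the same distance from it. Hence $z,w,gw,gz$ are the vertices of a Saccheri quadrilateral $Q$, with right angles at $w$ and $gw$ and equal acute angles at $z$ and $gz$.

The map $g$ glues the side $[w,z]$ to the side $[gw,gz]$, and the resulting annulus is $A_\alpha$. Its interior angle at the corner of $\alpha$ is the sum of the two acute angles, so it is less than $\pi$. Therefore this angle is $\theta$, and $\alpha$ turns towards $A_\alpha$. The lift of $\alpha$ and the core run in the same direction along opposite sides of $Q$, so $A_\alpha$ is to the left of one and to the right of the other. Its area is $\pi-\theta$.

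Finally, the line of symmetry of $Q$ cuts it into two quadrilaterals with three right angles and a fourth angle $\theta/2$. In each, a side of length $|\alpha|/2$ ends at the fourth vertex, and the opposite side has length $|\alpha^\sharp|/2$. Equation \eqref{length} is the standard relation between these three quantities \cite[Theorem 7.17.1]{B}.
\end{proof}

\section{Certain loops are not homotopic}\label{nothomotopic}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $\alpha$ and $\beta$ be loops of $\gamma$ with opposite signs. If $\alpha$ is long, then $[\alpha]\ne[\beta]$.
\end{prop}

\begin{proof}
Suppose that $[\alpha]=[\beta]$. We first check that $\beta$ is long too. Let $\alpha=\gamma_{s,t}$ have angle $\theta$. Then $\alpha_0=\gamma_{s,t-\ell}$ is a loop with the same angle, and $|\alpha|=|\alpha_0|+\ell$. Applying \eqref{length} to $\alpha$ and to $\alpha_0$,
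\[
\cosh\frac{|\alpha^\sharp|}{2}
>\sin\frac\theta2\,\cosh\frac{|\alpha_0|}{2}\,\cosh\frac\ell2
=\cosh\frac{|\alpha_0^\sharp|}{2}\,\cosh\frac\ell2
>\cosh\frac\ell2 .
\]
Hence $|\beta|\ge|\alpha^\sharp|>\ell$.

The two loops have the same annular cover and turn in opposite directions. By Lemma~\ref{collar}, $A_\alpha$ and $A_\beta$ lie on opposite sides of the core. Their union is a compact annulus $A$ of area less than $2\pi$, bounded by lifts of $\alpha$ and $\beta$. It lies to the left of one of these lifts and to the right of the other.

Let $K$ be the image of $A$ in $S$. It is compact, and its frontier lies on $\gamma$ because a covering map is open. Let $q$ be a point of $\gamma$ that is not a self-intersection point, and so is not the corner of $\alpha$ or of $\beta$. Being long, both $\alpha$ and $\beta$ pass through $q$, in the direction of $\gamma$. One of them shows that $K$ contains a small half-disc at $q$ to the left of $\gamma$, and the other shows that it contains one to the right. So $q$ is an interior point of $K$.

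The frontier of $K$ is therefore finite. A finite set does not disconnect $S$, and $K$ is closed with nonempty interior, so $K=S$. If $S$ is not compact, this is already a contradiction. If $S$ is compact, the Gauss--Bonnet theorem gives one:
\[
2\pi\le2\pi|\chi(S)|=\operatorname{area}(S)\le\operatorname{area}(A)<2\pi.\qedhere
\]
\end{proof}

\begin{rem}
Neither hypothesis can be dropped. Appendix~\ref{example} exhibits homotopic loops of opposite signs that are not long. Distinct long loops of the same sign can also be homotopic; see the word $abaabab$ in \cite[Section 3]{CK}. Coincidences of the second kind do not affect the Manhattan norm, which is why it is enough to compare loops of opposite signs.
\end{rem}

\begin{prop}\label{count}
If $p\ge2$, then $\m(\Delta([\gamma]^p))=2p^2c(\gamma)$.
\end{prop}

\begin{proof}
Loops of $\gamma$ are essential, so each of the $2p\,c(\gamma)$ summands in \eqref{sum} is a basis element with a sign. It suffices to show that no basis element occurs with both signs.

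Suppose that $[\alpha_1]\otimes[\alpha_2]$ and $-[\beta_1]\otimes[\beta_2]$ are summands, with $[\alpha_i]=[\beta_i]$ for $i=1,2$. The sign of a summand is the sign of its first loop, and is opposite to the sign of its second loop. So $\alpha_i$ and $\beta_i$ have opposite signs for both values of $i$. Now $|\alpha_1|+|\alpha_2|=p\ell\ge2\ell$, and no loop has length $\ell$. Hence one of the $\alpha_i$ is long, contrary to Proposition~\ref{key}.
\end{proof}

\section{Turaev's question for powers}\label{question}

\begin{proof}[Proof of the Main Theorem]
By Corollary~\ref{upper}, $\Delta(\VV^p)=0$ whenever $\VV$ is represented by a power of a simple curve. This settles the case of the trivial class. It also settles the case where $\pi_1(\Sigma)$ is abelian. The interior of $\Sigma$ is then a sphere, a plane, an annulus or a torus, where every class is a power of a simple one and nonpower classes are simple.

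In all other cases, the interior $S$ of $\Sigma$ has a complete hyperbolic metric without cusps, obtained by gluing pairs of pants with boundary lengths one and attaching funnels. Passing from $\Sigma$ to $S$ changes neither the classes, nor $\Delta$, nor $\sss$.

Let $\VV$ be nonpower, with geodesic representative $\gamma$. By Proposition~\ref{count}, Corollary~\ref{upper} and the inequality $\sss(\VV)\le c(\gamma)$ of Section~\ref{prelim},
\[
2p^2c(\gamma)=\m\big(\Delta(\VV^p)\big)\le2p^2\sss(\VV)\le2p^2c(\gamma).
\]
Thus $\m(\Delta(\VV^p))=2p^2\sss(\VV)$.

Finally, let $\VV$ be any nontrivial class with $\Delta(\VV^p)=0$. Taking the least period of its geodesic, write $\VV=\WW^k$ with $\WW$ nonpower and $k\ge1$. The formula just proved, with exponent $kp$, gives $\sss(\WW)=0$. So $\WW$ contains a simple curve, and $\VV$ contains its $k$-th power.
\end{proof}

\appendix

\section{Turaev's cobracket of curves on a surface}\label{definition}

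Let $\eta$ be a generic closed curve. At a double point $P$ it splits into two loops $\eta_P^1$ and $\eta_P^2$, numbered so that their initial velocities form a positive basis. Turaev \cite{T} proved that
\[
\Delta([\eta])=\sum_P\big([\eta_P^1]\otimes[\eta_P^2]-[\eta_P^2]\otimes[\eta_P^1]\big)\in\V\otimes\V
\]
depends only on $[\eta]$. If $\eta$ has period $L$, then in the notation of Section~\ref{prelim} this reads
\begin{equation}\label{Turaev}
\Delta([\eta])=\sum\eps(s,t)\,[\eta_{s,t}]\otimes[\eta_{t,s+L}],
\end{equation}
summed over the loops $\eta_{s,t}$ with $0\le s<L$ and $t<s+L$.

\section{An example}\label{example}

Let $a$ and $b$ be the standard generators for the torus with one boundary component, and write $x\wedge y=x\otimes y-y\otimes x$. The class $\VV=[a^2b^2]$ is one of the examples of \cite{C}. Its geodesic has one double point, which splits it into the loops $u=ab$ and $v=ba$. These are freely homotopic and have opposite signs, so $\Delta(\VV)=0$. Thus the Main Theorem fails for $p=1$.

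For $p=2$, equation \eqref{sum} gives
\[
\Delta(\VV^2)=\pm2\big([u]\wedge[vuv]+[uvu]\wedge[v]\big)
=\pm2\,[ab]\wedge\big([a^2b^2ab]-[a^2bab^2]\big).
\]
The long loops $vuv$ and $uvu$ have opposite signs, and their cyclic words differ, as Proposition~\ref{key} requires. Hence $\m(\Delta(\VV^2))=8=2\cdot2^2\cdot\sss(\VV)$.

\end{document}
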